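\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,theorem}
\numberwithin{equation}{section}
\theoremstyle{change}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{{\noindent\textbf{Proof}\,\,}}{\hspace*{\fill}$\Box$\medskip}
\newcommand\cc{\mathbb C}
\newcommand\qq{\mathbb Q}
\newcommand\zz{\mathbb Z}
\newcommand\la{\lambda}
\newcommand\e{\varepsilon}
\newcommand\ord{\operatorname{ord}}
\newcommand\md{\operatorname{mod}}
\newcommand\nt{\nu_{\rm top}}

\title{Lower bounds for the number of critical values of a morsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

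\begin{document}
\maketitle
\tableofcontents

\section{Introduction, results and the plan of the paper}

\begin{definition}\label{dnu}
Let $f:(\cc^n,0)\to(\cc,0)$ be a holomorphic germ with an isolated critical point of multiplicity $\mu$. Let $f_a$, $a\in(\cc^\mu,0)$, be its miniversal deformation, considered in a Milnor ball of $f$. Denote by $Z_k$ the set of parameters $a$ for which $f_a$ has $\mu$ Morse critical points and exactly $k$ distinct critical values. The {\it minimal number of critical values} of $f$ is
$$\nu(f)=\min\{k\ |\ 0\in\overline{Z_k}\}.$$
\end{definition}

By versality, other deformations of $f$ do not give a smaller number.

The theorem of Gabrielov, Lazzeri and L\^e \cite{ga,la,le} implies that $\nu(f)\geq2$ whenever $\mu\geq2$. In 1975 V.I.Arnold asked for the value of $\nu(f)$ and conjectured that it is $n+1$, where $n$ is the number of variables or the corank \cite[Problem 1975-13]{ar}. Some germs need fewer values, so we read the conjecture as the inequality
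\begin{equation}\nu(f)\leq n+1.\label{conj}\end{equation}

Two classical constructions support it. The germ $x_1^{d_1}+\dots+x_n^{d_n}$ is a limit of sums of rescaled Chebyshev polynomials, and these are Morse functions with the critical values $\e(\pm1\pm\dots\pm1)$. For $n=2$, A'Campo and Gusein-Zade \cite{ac,gz} showed that every topological type has a representative with a morsification whose critical points are all real and whose saddles lie on one level. Its vanishing cycles form three families, those of the minima, the saddles and the maxima, and the cycles of one family do not intersect. Thus for plane curves the intersection indices always look as if three critical values were enough.

The second construction chooses a convenient germ of the given topological type. This suggests a weaker form of the conjecture: every topological type contains {\it some} germ satisfying (\ref{conj}).

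We show that both forms are false, and that no function of $n$ can replace $n+1$. Namely, we bound $\nu$ from below

-- for a generic germ of a stratum $\mu=\mathrm{const}$, in any number of variables (Proposition \ref{pgen});

-- for {\it all} germs of certain topological types in two variables (Theorem \ref{main} and its Addendum). This bound grows as a power of $\mu$ (Corollary \ref{cmu}).

The first bound is a short dimension count, which may be known to specialists. It says nothing about special germs of a stratum, such as the sums of powers above. The second bound is our main result.

\subsection{The plan of the paper}

Generic germs are treated in 1.2. The main Theorem is stated in 1.3, together with an outline of its proof.

In Section 2 we state Lemma \ref{lpol}, which attaches a collection of concave polygons to a morsification with few critical values. We deduce the Theorem and the Addendum from it by an arithmetic argument.

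Lemma \ref{lpol} is proved in Section 3. Its analytic part, a criterion for the presence of a critical value at a given scale, is proved in 3.5.

We use without further comment the basic properties of versal deformations and Milnor fibrations \cite{agv} and of plane curve germs \cite{wa}.

\subsection{Generic germs of a stratum $\mu=\mathrm{const}$}

Let $T$ be the set of parameters $a$ for which $f_a$ has a single critical point. For $a\in T$ we write $\nu(f_a)$ for the invariant of the germ at this point. By Gabrielov's theorem \cite{ga}, $\dim_0T=\md(f)+1$, where $\md(f)$ is the modality of $f$. The additional 1 comes from the constant term of the deformation.

\begin{proposition}\label{pgen}
Let $\mu\geq2$. The set $\{a\in T\ |\ \nu(f_a)\leq k\}$ is analytic and has dimension at most $k-1$. In particular, there are arbitrarily small $a\in T$ with $\nu(f_a)\geq\md(f)+2$.
\end{proposition}

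\begin{proof}
The set $Z_k$ is a difference of two analytic sets. Indeed, the monic polynomial whose roots are the $\mu$ critical values depends holomorphically on $a$, and the non-Morse parameters form an analytic set.

The functions $\partial f_a/\partial a_j$ form a basis of the Jacobian algebra of $f_a$. At a Morse parameter this means that the matrix of their values at the critical points is invertible. This is the Jacobian matrix of the $\mu$ critical values, so the latter are local coordinates. Hence $Z_k$ is either empty or a manifold of dimension $k$, and $\overline{Z_k}\setminus Z_k$ is analytic of dimension at most $k-1$.

The set $T$ does not meet any $Z_l$. By openness of versality, the set in the Proposition is the union of the intersections $T\cap(\overline{Z_l}\setminus Z_l)$, $l\leq k$.
\end{proof}

\begin{example}
Let $f=x_1^d+\dots+x_n^d$, $n\geq2$, $d\geq3$. The monomials with all exponents at most $d-2$ give a miniversal deformation, and those of degree at least $d$ preserve $\mu=(d-1)^n$. Hence there are germs of corank $n$ with
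$$\nu\geq\Big(1-\frac1{n!}-o(1)\Big)\mu,\qquad d\to\infty.$$
For $n=2$ we get $\nu\geq\frac12(d-2)(d-3)+2$, which contradicts (\ref{conj}) already for $d=5$. The germ $f$ itself satisfies (\ref{conj}).
\end{example}

\subsection{Lower bounds on a whole topological class}

Two germs in two variables are {\it topologically equivalent}, if a germ of homeomorphism of $(\cc^2,0)$ sends one zero curve to the other. Denote by $\nt(f)$ the minimum of $\nu$ over all germs with an isolated critical point that are topologically equivalent to $f$.

\begin{definition}\label{dtype}
Let $M\geq3$, and let $p_1,\dots,p_M$ be odd integers greater than $2M$. A germ with an isolated critical point has {\it type} $(p_1,\dots,p_M)$, if it is topologically equivalent to
\begin{equation}\prod_{i=1}^M\big((y-ix)^2-x^{p_i-2M+2}\big).\label{model}\end{equation}
\end{definition}

In other words, its zero curve has $M$ branches of multiplicity two with distinct tangents, and the $i$-th branch has Puiseux characteristic $(2;p_i-2M+2)$. The multiplicity of such a germ is
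$$m=2M.$$
The branches have Milnor numbers $p_i-2M+1$ and pairwise intersection numbers 4. Therefore,
\begin{equation}
\mu=\sum_i(p_i-2M+1)+4M(M-1)-M+1=\sum_ip_i+2M^2-4M+1.\label{mu}
\end{equation}

\begin{theorem}\label{main}
Let $M\geq3$ and $K\geq20M$. Let $p_1,\dots,p_M$ be distinct primes in the interval $(K,1.1K]$. Then every germ $f$ of type $(p_1,\dots,p_M)$ satisfies
\begin{equation}\nu(f)>\Big(\frac M{120}\Big)^{1/7}.\label{bound}\end{equation}
\end{theorem}

{\bf Addendum.} Fix integers $k\geq2$ and $M\geq6k(k-1)$. Among the $M$-tuples of distinct primes in $(K,1.1K]$, the proportion of those for which the germ (\ref{model}) has $\nt\leq k$ tends to zero as $K\to\infty$.

\medskip

For example, there are topological types of multiplicity 72 in which no germ has a morsification with at most three critical values.

\begin{corollary}\label{cmu}
There are germs in two variables with arbitrarily large $\mu$ and with $\nt>\mu^{1/15}$.
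\end{corollary}

\begin{proof}
Put $K=20M\ln M$. By the prime number theorem, for large $M$ the interval $(K,1.1K]$ contains $M$ primes. By (\ref{mu}), $\mu=O(M^2\ln M)$. It remains to apply (\ref{bound}).
\end{proof}

\begin{remark}
Adding squares of new variables does not change $\nu$. Thus the same bounds hold for the germs $f(x,y)+z_3^2+\dots+z_n^2$. We do not claim that the exponents are optimal. We also do not treat the weaker form of the conjecture for irreducible curves or in corank greater than two.
\end{remark}

Here is an outline of the proof. Take a holomorphic family $F_t$, $F_0=f$, of Morse functions with $k$ critical values. The differences of these values vanish at $t=0$ with at most $k-1$ distinct orders. Near each of the $M$ tangent lines the polar curve $\{\partial F_t/\partial y=0\}$ has a branch, and the restriction of $F_t$ to it is a Laurent series in $x$. The order of its nonconstant part on the circle $|x|=|t|^r$ is a concave piecewise linear function of $r$ with first slope $p_i$. All these functions are defined on one interval $[0,\la]$.

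We prove that for more than a third of the branches, the vertices of the graph other than the origin lie at no more than $k$ common heights. These are $m\la$ and the orders of the differences of critical values. The horizontal lengths of the edges of each graph add up to $\la$. This gives many linear equations in at most $k$ unknowns, and the $i$-th equation has $p_i$ in a denominator. A system with few unknowns cannot absorb so many large primes.

Two devices in the proof were used by Glutsyuk \cite{gl} to estimate from below the distance between critical values of a polynomial with squarefree highest form. One is the rescaling that gives the lower terms unit size (see 3.1). The other is the path in a level curve formed by the two lifts of an arc issuing from a branch point of the projection to the $x$-axis (see 3.5). In our situation the highest form is a square, and the main work concerns the double components of level curves of the limit polynomial.

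\section{Polygons and primes. Proof of Theorem \ref{main} and of the Addendum}

\subsection{The main Lemma and the plan of the proof}

\begin{definition}
A {\it polygon} of length $\la>0$ is a continuous concave piecewise linear function $\psi$ on $[0,\la]$ with $\psi(0)=0$ and with finitely many edges, whose slopes are nonzero integers. Its {\it heights} are its values at the break points and at $\la$.
\end{definition}

\begin{lemma}\label{lpol}
Let $f$ be a germ of type $(p_1,\dots,p_M)$. There exist a positive integer $\la$, a set $\Sigma$ of at most $\nu(f)$ positive integers containing $m\la$, and polygons $\psi_1,\dots,\psi_M$ of length $\la$ with the following properties.

{\rm(a)} The first slope of $\psi_i$ is $p_i$.

{\rm(b)} The last slopes $p_i'$ satisfy $\sum_i(p_i-p_i')\leq\mu$.

{\rm(c)} For more than $M/3$ indices $i$, all the heights of $\psi_i$ belong to $\Sigma$.
\end{lemma}

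The Lemma is proved in Section 3. The indices from (c) will be called {\it regular}.

Let us translate the Lemma into linear equations. Write $\Sigma=\{\sigma_1,\dots,\sigma_q\}$, where $q\leq\nu(f)$ and $\sigma_1=m\la$. Put $\sigma=(\sigma_1,\dots,\sigma_q)$. Fix a regular index $i$. Let $j_1>\dots>j_e$ be the slopes of $\psi_i$, and let $\sigma_{\alpha(l)}$ be the height of the right end of its $l$-th edge. A concave function without horizontal edges takes each value at most twice, so
$$e\leq2q.$$
Consider the following linear forms in $z=(z_1,\dots,z_q)$, where $z_{\alpha(0)}$ stands for zero:
\begin{equation}
L_i(z)=\sum_{l=1}^e\frac{z_{\alpha(l)}-z_{\alpha(l-1)}}{j_l}-\frac{z_1}m,\qquad
N_i(z)=\sum_{l:\ p_i\mid j_l}\frac{z_{\alpha(l)}-z_{\alpha(l-1)}}{j_l/p_i}.\label{forms}
\end{equation}
At $z=\sigma$ the $l$-th fraction in $L_i$ is the horizontal length of the $l$-th edge. These lengths are positive and their sum is $\la$. By (a), the sum $N_i$ contains the term $l=1$. Hence,
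\begin{equation}L_i(\sigma)=0,\qquad N_i(\sigma)>0.\label{eqs}\end{equation}

Now let $p_i$ be prime. Since $m<p_i$, the coefficients of $L_i-N_i/p_i$ have denominators coprime to $p_i$. Therefore,
\begin{equation}
z\in\zz^q,\ L_i(z)=0\quad\Longrightarrow\quad p_i\ \text{divides the numerator of}\ N_i(z).\label{div}
\end{equation}

We have no bound on the size of $\sigma$. In both proofs below we replace it by another integer solution of the equations $L_i=0$, whose size is controlled by Cramer's rule, and then apply (\ref{div}).

\subsection{A small integer solution. Proof of Theorem \ref{main} modulo Lemma \ref{lpol}}

It suffices to show that $M<120q^7$. We may assume that $q\leq K$, since otherwise this is obvious. Note that $K\geq60$.

By (\ref{mu}), we have $\mu<1.1KM+2M^2\leq1.2KM$. All the terms of the sum in (b) are nonnegative, and a term with $p_i'\leq-3K$ exceeds $4K$. So there are fewer than $0.3M$ such terms. Let $I$ be the set of regular indices with $p_i'>-3K$. Then
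$$|I|>\frac M3-\frac{3M}{10}=\frac M{30}.$$

For $i\in I$ all the slopes of $\psi_i$ lie in $(-3K,p_i]$. Those divisible by $p_i$ are the first slope and possibly $-p_i$ and $-2p_i$. Hence the form $2N_i$ can be written as
\begin{equation}2z_{a_1}+2(z_{a_2}-z_{a_3})+(z_{a_4}-z_{a_5}),\qquad 1\leq a_1,\dots,a_5\leq q,\label{shape}\end{equation}
where a missing edge corresponds to a pair of equal indices. There are at most $q^5$ such forms. One of them, which we denote by $N$, is therefore equal to $2N_i$ for more than $M/(30q^5)$ indices $i\in I$.

Let $V\subset\qq^q$ be the common kernel of the forms $L_i$, $i\in I$. Each variable occurs in at most five terms of $L_i$, so the coefficients of $L_i$ have modulus at most 5. After multiplication by $m\prod_l|j_l|$ they become integers of modulus at most
$$5K(3K)^{2q}\leq(45K^3)^q\leq K^{4q}.$$
The system has rank at most $q-1$, because $\sigma\in V$. By Cramer's rule, $V$ has a basis of integer vectors whose entries have modulus at most $q^{q-1}K^{4q(q-1)}$.

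By (\ref{eqs}), $N$ does not vanish identically on $V$. Choose a basis vector $z$ with $N(z)\neq0$. By (\ref{shape}),
$$0<|N(z)|\leq8q^{q-1}K^{4q(q-1)}<K^{4q^2}.$$
Thus the integer $N(z)$ has fewer than $4q^2$ prime divisors greater than $K$. By (\ref{div}), it has more than $M/(30q^5)$ of them. Hence $M<120q^7$, which proves the Theorem.

\subsection{Counting the tuples of primes. Proof of the Addendum modulo Lemma \ref{lpol}}

In this Subsection the implied constants depend only on $M$ and $k$.

Consider a tuple of primes for which some germ of the corresponding type has $\nu\leq k$, and apply Lemma \ref{lpol} to this germ. Then $q\leq k$. Let $V\subset\qq^q$ now be the common kernel of the forms $L_i$ over all regular $i$.

By (a), (b) and (\ref{mu}), all the slopes are $O(K)$. A form $L_i$ is determined by at most $2k$ slopes and by the indices $\alpha(l)$, so there are $O(K^{2k})$ possible forms. The space $V$ is nonzero, so it is defined by at most $k-1$ of them. Thus there are $O(K^{2k(k-1)})$ possibilities for the pair $(q,V)$. For each of them, use Cramer's rule to fix an integer basis of $V$ with entries of modulus at most $K^{O(1)}$.

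The denominators $j_l/p_i$ in (\ref{forms}) are integers of size $O(1)$, so there are $O(1)$ possible forms $N_i$. By (\ref{eqs}) and (\ref{div}), for a regular $i$ the prime $p_i$ divides the numerator of a nonzero value of one of these forms at a basis vector of $V$. For a given $V$ there are $O(1)$ such numerators, and each is at most $K^{O(1)}$ in modulus. This leaves $O(1)$ possibilities for $p_i$.

There are fewer than $2M/3$ other indices, and for each of them there are at most $K$ possibilities for the prime. Since $2k(k-1)\leq M/3$, the number of tuples under consideration is $O(K^{M-1})$. By the prime number theorem, the number of all tuples has order $(K/\ln K)^M$. The Addendum follows.

\section{Critical values along polar branches. Proof of Lemma \ref{lpol}}

Throughout the Section $f$ is a germ of type $(p_1,\dots,p_M)$ and $k=\nu(f)$. The numbers $p_i$ need not be prime. We choose linear coordinates in which the $y$-axis is not tangent to $\{f=0\}$. Then the lowest homogeneous part of $f$ is
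$$h=\mathrm{const}\cdot\prod_{i=1}^M\ell_i^2,\qquad \ell_i=y-c_ix,$$
where the $c_i$ are distinct.

\subsection{Normalization and rescaling. The plan of the proof}

The set $Z_k$ is a difference of analytic sets, and $0$ lies in its closure. By the curve selection lemma, there is a holomorphic family
$$F_t(x,y)=\sum f_{\alpha\beta}(t)x^\alpha y^\beta,\qquad F_0=f,$$
such that for small $t\neq0$ the function $F_t$ has $\mu$ Morse critical points and exactly $k$ critical values in the Milnor ball. We may replace $t$ by a power of $t$ at any moment; this multiplies all orders in $t$ by the same integer. In particular, we assume that the critical values $v_1(t),\dots,v_k(t)$ are holomorphic in $t$. Put
$$S=\{\ord_t(v_a-v_b)\ |\ a\neq b\}.$$
This is a set of positive integers, and
\begin{equation}|S|\leq k-1.\label{sk}\end{equation}
Indeed, the partition of the $v_a$ by their $l$-jets becomes strictly finer at each $l\in S$, and it has at most $k$ classes.

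The forms $h_x$, $h_y$ are linearly independent. Fix a complement $C$ to their span in the space of forms of degree $m-1$. The Taylor term of degree $m-1$ of $F_t$ at a point $(\xi,\eta)$ equals
$$\xi h_x+\eta h_y+O(|t|+|\xi|^2+|\eta|^2).$$
By the implicit function theorem, it belongs to $C$ at some point $(\xi(t),\eta(t))$ that depends holomorphically on $t$ and tends to 0. We move this point to the origin and subtract the value of $F_t$ there. The set $S$ does not change. From now on $f_{00}=0$, and the part of $F_t$ of degree $m-1$ lies in $C$.

Put
\begin{equation}\la=\min_{0<\alpha+\beta<m}\frac{\ord_tf_{\alpha\beta}}{m-\alpha-\beta}.\label{lambda}\end{equation}
This number is positive, since $f$ has multiplicity $m$. It is finite, since otherwise the origin would be a degenerate critical point of $F_t$. We assume that it is an integer. For an integer $r$, $0<r\leq\la$, consider the rescaled family
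\begin{equation}H_t(X,Y)=t^{-mr}F_t(t^rX,t^rY)=P+tP_1+t^2P_2+\cdots.\label{resc}\end{equation}
Here $P,P_1,\dots$ are polynomials. On any compact subset of $\cc^2$ the series converges for small $t$.

For $r<\la$ we have $P=h$. For $r=\la$ we have $P=h+P'$, where $P'\neq0$, $\deg P'<m$ and $P'(0)=0$. In the latter case
\begin{equation}P\ \text{is not of the form}\ h(X-\xi,Y-\eta)+\mathrm{const}.\label{nonhom}\end{equation}
Otherwise $\xi h_x+\eta h_y\in C$, which gives $\xi=\eta=0$ and $P'=0$.

\begin{definition}\label{ddouble}
An irreducible curve $D=\{Q=0\}$ is a {\it double curve} of $P$, if $P-c=Q^2W$ for a constant $c$ and a polynomial $W$ not divisible by the irreducible polynomial $Q$. Let $\widetilde D$ be the compact Riemann surface of $D$. A point of $\widetilde D$ is {\it marked}, if it lies over the line at infinity, over a singular point of $D$, or over a zero of $W$.
\end{definition}

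The highest form of $Q$ divides $h$, so $Q_Y\not\equiv0$ on $D$. On $D^\circ=D\setminus\{WQ_Y=0\}$ we have $P_Y=0$ and $P_{YY}=2Q_Y^2W\neq0$. Hence for $(X,Y)\in D^\circ$ and small $t$ the function $\zeta\mapsto H_t(X,Y+\zeta)$ has a unique critical point near $\zeta=0$. Its critical value is a series
\begin{equation}g_t=c+tG_1+t^2G_2+\cdots.\label{gt}\end{equation}
The equation for the critical point is solved order by order in $t$, dividing only by $P_{YY}$. Thus the $G_l$ are rational functions on $D$, regular on $D^\circ$.

\begin{lemma}\label{ldet}
Let $D$ be a double curve of the polynomial $P$ from (\ref{resc}). Suppose that $G=G_\gamma$ is the first nonconstant coefficient in (\ref{gt}), and put $c(t)=c+\sum_{0<l<\gamma}t^lG_l$. Let $o\in\widetilde D$ be a marked point or a ramification point of $G$, and let $b=G(o)\neq\infty$. Then some critical value of $F_t$ satisfies
$$t^{-mr}v_a(t)=c(t)+bt^\gamma+O(t^{\gamma+1}).$$
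\end{lemma}

This Lemma is proved in 3.5. We use it through the following

\begin{corollary}\label{cdet}
Let $D$, $G$, $\gamma$ be as in Lemma \ref{ldet}. If at least three points of $\widetilde D$ are marked or are ramification points of $G$, then $mr+\gamma\in S$.
\end{corollary}

\begin{proof}
Suppose that $G$ sends all such points to a set $\{b,\infty\}$. Then $G$ is a connected covering of the sphere that is unramified outside these two values. Such a covering is cyclic, so $G^{-1}\{b,\infty\}$ consists of two points, a contradiction. Hence $G$ takes two distinct finite values at the points in question. The corresponding critical values from Lemma \ref{ldet} differ exactly at the order $mr+\gamma$.
\end{proof}

We prove Lemma \ref{lpol} with the number $\la$ from (\ref{lambda}) and with
$$\Sigma=S\cup\{m\la\}.$$
By (\ref{sk}), $|\Sigma|\leq k$. In 3.2 we construct the polygons and check (a). In 3.3 we prove (b) and show that the heights of all break points lie in $S$. In 3.4 we show that $\psi_i(\la)\in\Sigma$ for more than $M/3$ indices, which gives (c).

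\subsection{Construction of the polygons. Proof of (a)}

Substitute $y=xz$ and put $u=t^\la/x$. Then $F_t(x,xz)=x^m\Phi(x,t,u,z)$, where
$$\Phi=\sum_{\alpha+\beta\geq m}f_{\alpha\beta}(t)x^{\alpha+\beta-m}z^\beta+
\sum_{\alpha+\beta<m}\frac{f_{\alpha\beta}(t)}{t^{\la(m-\alpha-\beta)}}\,u^{m-\alpha-\beta}z^\beta.$$
By (\ref{lambda}), $\Phi$ is a holomorphic function of four independent variables near each point $(0,0,0,c_i)$. The function $\Phi(0,0,0,z)=h(1,z)$ has a nondegenerate critical point at $c_i$. Let $z_i(x,t,u)$ be the nearby critical point of $\Phi$ with respect to $z$, and let $\varphi_i(x,t,u)$ be the critical value.

The graph $y=xz_i(x,t,t^\la/x)$ is the {\it $i$-th polar branch} of $F_t$. It is defined over an annulus $\rho^{-1}|t|^\la<|x|<\rho$, with $\rho$ independent of $t$. On this graph $\partial_yF_t=0$ and $\partial_y^2F_t\neq0$. The restriction of $F_t$ to it is
\begin{equation}x^m\varphi_i(x,t,t^\la/x)=\sum_{j\in\zz}b_{ij}(t)x^j,\qquad
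\ord_tb_{ij}\geq\max\{0,\la(m-j)\}.\label{laurent}\end{equation}

For $t=0$ this series has order $p_i$ in $x$. Indeed, near $(0,c_i)$ the Weierstrass preparation theorem gives
$$\Phi(x,0,0,z)=x^{-m}f(x,xz)=U(x,z)\big((z-\chi(x))^2-\theta(x)\big),\qquad U(0,c_i)\neq0.$$
The $i$-th branch of $\{f=0\}$ is $y=x\chi(x)\pm x\sqrt{\theta(x)}$. Its Puiseux characteristic is $(2;p_i-m+2)$, so $\ord_x\theta=p_i-m$. At the critical point we have $z-\chi=O(\theta)$. Hence $\varphi_i(x,0,0)$ is the product of $\theta$ and a unit, as required.

Define
\begin{equation}\psi_i(r)=\min_{j\neq0}\,(\ord_tb_{ij}+jr),\qquad0\leq r\leq\la.\label{psi}\end{equation}
At $r=0$ the minimum is zero, and the least index attaining it is $p_i$. At $r=\la$ the expressions in (\ref{psi}) are integers (or $+\infty$) that are at least $\la\max\{m,j\}$. So the minimum is attained, and there is a greatest index $p_i'$ attaining it. The term with index $p_i$ is nowhere above the terms with $j>p_i$ on $[0,\la]$, and the term with index $p_i'$ is nowhere above those with $j<p_i'$. Thus $\psi_i$ is a polygon with first slope $p_i$ and last slope $p_i'$. This proves (a).

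The break points are rational. Replacing $t$ once more by its power, we assume that they are integers for all $i$.

In the coordinates (\ref{resc}), the restriction of $H_t$ to the $i$-th polar branch is
\begin{equation}X^m\varphi_i(t^rX,t,t^{\la-r}/X)=\sum_jt^{(j-m)r}b_{ij}(t)X^j.\label{restr}\end{equation}
It is defined for $X\neq0$ and small $t$ if $r<\la$, and for $|X|>\rho^{-1}$ and small $t$ if $r=\la$. By (\ref{psi}),
\begin{equation}
\text{the first power of $t$ in (\ref{restr}) with a nonconstant coefficient is}\ t^{\psi_i(r)-mr}.\label{first}
\end{equation}

\subsection{The break points. Proof of (b)}

Let $r\in(0,\la)$ be a break point of $\psi_i$, at which the slope drops from $j$ to $j'$. At this scale $P=h$. The line $\{\ell_i=0\}$ is a double curve of $h$, with the marked points $X=0$ and $X=\infty$. Its series (\ref{gt}) is (\ref{restr}), so $mr+\gamma=\psi_i(r)$ by (\ref{first}).

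The function $XG'(X)$ is a Laurent polynomial whose highest and lowest exponents are $j$ and $j'$. Hence $G'$ has $j-j'>0$ zeros in $\cc\setminus\{0\}$, counted with multiplicities. Any of them gives a third point for Corollary \ref{cdet}. Therefore,
\begin{equation}\psi_i(r)\in S\quad\text{at every break point}\ r.\label{breaks}\end{equation}

By Hurwitz's theorem, for small $t\neq0$ the derivative of (\ref{laurent}) in $x$ has $j-j'$ zeros with $|x|$ comparable to $|t|^r$. Since $\partial_yF_t=0$ on the polar branch, each zero gives a critical point of $F_t$. The zeros are simple: the second derivative of (\ref{laurent}) equals the Hessian determinant of $F_t$ divided by $\partial_y^2F_t$, and $F_t$ is a Morse function.

Different pairs $(i,r)$ give different critical points, because the ratio $y/x$ tends to $c_i$ and $|x|$ is comparable to $|t|^r$. Summing over all break points, we get $\sum_i(p_i-p_i')$ distinct critical points of $F_t$. This proves (b).

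\subsection{The right ends. Proof of (c)}

Now let $r=\la$, so that $P=h+P'$. As $t\to0$, the $i$-th polar branch tends to the graph $Y=Xz_i(0,0,1/X)$, $|X|>\rho^{-1}$. On this graph $P_Y=0$ and $P_{YY}\neq0$.

If $P$ is not constant on the graph, then $\psi_i(\la)=m\la\in\Sigma$ by (\ref{first}).

Suppose that $P$ equals a constant $c$ on the graph. Then the graph lies in an irreducible component $D_i$ of $\{P=c\}$. The conditions on $P_Y$ and $P_{YY}$ show that this component has multiplicity exactly two, so it is a double curve. Its series (\ref{gt}) coincides with (\ref{restr}) on the graph. By (\ref{first}), this series has a nonconstant coefficient, and $m\la+\gamma=\psi_i(\la)$. If $D_i$ has at least three marked points, then $\psi_i(\la)\in S$ by Corollary \ref{cdet}.

Let $E$ be the set of the remaining indices, those for which $D_i$ is defined and has at most two marked points. In view of (\ref{breaks}), statement (c) follows from the next

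\begin{proposition}
One has $|E|<2M/3$.
\end{proposition}

\begin{proof}
Let $i\in E$, $D_i=\{Q=0\}$, $P-c=Q^2W$ and $d=\deg Q$. The highest form of $Q^2W$ is $h$. Hence, up to constant factors, the highest form of $Q$ is a product of $d$ distinct forms $\ell_j$, one of which is $\ell_i$, and that of $W$ is the product of the squares of the others.

In particular, $D_i$ has $d$ points at infinity. Thus $d\leq2<M$, and $W$ is not constant. The curves $D_i$ and $\{W=0\}$ have no common point at infinity, so they meet in $\cc^2$ by Bezout's theorem. This gives one more marked point. Therefore $d=1$: the curve $D_i$ is a line parallel to $\{\ell_i=0\}$, and $W$ vanishes at exactly one of its points, which we denote by $o_i$.

If $|E|\leq1$, there is nothing more to prove. Otherwise, any two of the lines $D_i$, $i\in E$, intersect, so they all lie on the same level $c$ of $P$. The intersection point of two of them is a zero of both corresponding polynomials $W$. Hence all the points $o_i$ coincide. Translate this common point to the origin. Then
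$$P-c=B\prod_{i\in E}\ell_i^2,\qquad\deg B=2(M-|E|).$$
On each line $\{\ell_i=0\}$, $i\in E$, the polynomial $B$ has no zeros outside the origin, and its highest form does not vanish identically. So $B$ coincides with its highest form on these lines. In other words, every lower homogeneous part of $B$ is divisible by $\prod_{i\in E}\ell_i$.

By (\ref{nonhom}), at least one of these lower parts is nonzero. Hence $|E|<2(M-|E|)$, which is the required inequality.
\end{proof}

Lemma \ref{lpol} is now proved modulo Lemma \ref{ldet}.

\subsection{Detection of a critical value by an integral. Proof of Lemma \ref{ldet}}

We parametrize the levels of the rescaled function by a number $s$:
\begin{equation}H_t=c(t)+t^\gamma(b+s).\label{level}\end{equation}
The values of $s$ that correspond to $v_1(t),\dots,v_k(t)$ are meromorphic in $t$. The Lemma says that one of them tends to zero. Assume that none does. Then for all sufficiently small $\delta>0$ and $t>0$ the disc $|s|<2\delta$ contains no critical level of $F_t$ in the Milnor ball.

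We will construct integrals over paths in the curves (\ref{level}) that are holomorphic in this disc. Their limit as $t\to0$ will turn out to be unbounded at $s=0$, which is impossible.

\medskip

{\bf Step 1. Choice of the integrand.} Let $\tau$ be a local coordinate on $\widetilde D$ at $o$ in which $G=b+\tau^j$, $j\geq1$. For a polynomial $R\not\equiv0$ on $D$ we can write
\begin{equation}\frac{R\,dX}{Q_Y\sqrt W}=\tau^{\kappa-1}a(\tau)\,d\tau,\qquad\kappa\in\tfrac12\zz,\label{form}\end{equation}
where $a$ is holomorphic and $a(0)\neq0$. We claim that $R$ can be chosen so that
\begin{equation}\kappa\leq j/2.\label{kappa}\end{equation}

If $o$ lies at infinity, then $X$ has a pole at $o$, since $X$ does not divide $h$. In this case a high power of $X$ will do.

If $o$ is finite, we take $R=1$. Write locally $Q=Q_1Q_2$, where $Q_1$ is the irreducible germ defining the branch $o$. The classical formula for the intersection with a polar curve \cite[Chapter 6]{wa} reads
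$$\ord_\tau\partial_YQ_1=\mu(Q_1)+\ord_\tau(X-X(o))-1.$$
It follows that
$$\kappa=1-\mu(Q_1)-\ord_\tau Q_2-\tfrac12\ord_\tau W.$$
Thus $\kappa\leq1$, which gives (\ref{kappa}) at a ramification point. At a finite marked point at least one of the three subtracted terms is positive. Then $\kappa\leq\frac12$, and (\ref{kappa}) holds again.

Fix $\e>0$ so small that the punctured disc $0<|\tau|\leq2\e$ lies in $D^\circ$ and $\operatorname{Re}(a(\tau)/a(0))\geq\frac12$ on it. Then fix $\delta$ as above with $2\delta<\e^j$.

\medskip

{\bf Step 2. Construction of the paths.} Consider the following rectangle in the plane of $\log\tau$:
$$\Pi=\{(\delta/2)^{1/j}\leq|\tau|\leq\e,\ \ 0\leq\arg\tau\leq2\pi/j\}.$$
Since $Q_Y\neq0$ on $D^\circ$, the map $(\tau,\zeta)\mapsto(X(\tau),Y(\tau)+\zeta)$ is a local biholomorphism near $\Pi\times\{0\}$. The rectangle is compact and simply connected. By the Morse lemma with parameters, we can therefore replace $\zeta$ by a coordinate $w$, holomorphic in $(\log\tau,\zeta,t)$, such that
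$$H_t=g_t(\tau)-w^2.$$
We have $g_t=c(t)+t^\gamma(b+\tau^j+O(t))$. Since $\tau\neq0$ on $\Pi$, a change of $\tau$ by $O(t)$ removes the term $O(t)$. After this change the level curve (\ref{level}) is given by
$$w^2=t^\gamma(\tau^j-s).$$

Let $\delta/2\leq|s|\leq\delta$ and $0\leq\arg s\leq2\pi$. Join $s^{1/j}$ to $\e$ by the segment in $\Pi$. The function $\tau^j-s$ vanishes only at its starting point, because $|\tau|$ increases along it. The two lifts of the segment to the level curve meet over this point and form a path $\Gamma_{t,s}$. The path depends continuously on $\log s$, and its ends are
\begin{equation}(\tau,w)=\big(\e,\ \pm t^{\gamma/2}\sqrt{\e^j-s}\,\big).\label{ends}\end{equation}
Since $r>0$, for small $t$ all these points and paths lie in the Milnor ball of the original coordinates.

The two points (\ref{ends}) are distinct and holomorphic in $s$ on the whole disc $|s|<2\delta$. By our assumption, the level curves in the Milnor ball form a locally trivial fibration over this disc. Hence their first homology groups relative to the pair (\ref{ends}) form a trivial local system. The classes of the paths $\Gamma_{t,s}$ therefore belong to one continuous family of relative classes, defined for all $|s|<2\delta$. We keep the notation $\Gamma_{t,s}$ for this family. The integral of the Gelfand--Leray form
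$$I_t(s)=\int_{\Gamma_{t,s}}\frac{R\,dX\wedge dY}{dH_t}$$
is holomorphic in the disc. To see this, cut the path into pieces that lie in charts where $H_t$ is a coordinate, and let the cutting points move holomorphically with $s$.

\medskip

{\bf Step 3. Passage to the limit.} Write $R\,dX\wedge dY=A(\tau,w,t)\,d\tau\wedge dw$. Up to sign, the Gelfand--Leray form is $A\,d\tau/(2w)$. For $t=0$ we have $w^2=-Q^2W$. So $A(\tau,0,0)\,d\tau$ is the form (\ref{form}) times a nonzero constant.

For $\delta/2\leq|s|\leq\delta$ we get
$$t^{\gamma/2}I_t(s)=\pm\int_{s^{1/j}}^{\e}\frac{A(\tau,w,t)+A(\tau,-w,t)}{2\sqrt{\tau^j-s}}\,d\tau,
\qquad w=t^{\gamma/2}\sqrt{\tau^j-s}.$$
Since $\gamma\geq1$, we have $w\to0$ uniformly as $t\to0$. Hence the right-hand side converges uniformly to a nonzero constant multiple of
$$J(s)=\int_{s^{1/j}}^{\e}\frac{\tau^{\kappa-1}a(\tau)}{\sqrt{\tau^j-s}}\,d\tau.$$

By the maximum principle, the functions $t^{\gamma/2}I_t$ converge uniformly on the whole disc $|s|\leq\delta$. Their limit is bounded, and holomorphic in the interior. It is a nonzero constant multiple of $J$ on the interval $(\delta/2,\delta)$. The function $J$ is real analytic on $(0,\delta)$, so the same identity holds there. Thus $J$ is bounded on $(0,\delta)$.

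On the other hand, by the choice of $\e$ and by (\ref{kappa}),
$$|J(s)|\geq\frac{|a(0)|}2\int_{s^{1/j}}^{\e}\tau^{\kappa-1-j/2}\,d\tau\to\infty\qquad\text{as}\ s\to0^+.$$
This contradiction proves Lemma \ref{ldet}. The proofs of Lemma \ref{lpol}, Theorem \ref{main} and the Addendum are complete.

\end{document}
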